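\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\newcommand{\ket}[1]{{\vert{#1}\rangle}}
\newcommand{\ip}[2]{\langle{#1},{#2}\rangle}
\newcommand{\C}{{\mathbf C}}
\newcommand{\cA}{{\cal A}}
\newcommand{\cB}{{\cal B}}
\newcommand{\cC}{{\cal C}}
\newcommand{\cG}{{\cal G}}
\newcommand{\cS}{{\cal S}}
\newcommand{\Oloc}{O_{\rm loc}}
\newcommand{\Cay}{{\rm Cay}}
\newcommand{\im}{{\rm Im}\,}
\newcommand{\stmt}[1]{\medskip\noindent{\bfseries #1}\ }
\newcommand{\pf}{\smallskip\noindent{\it Proof.}\ }
\newcommand{\epf}{\hfill$\square$\medskip}

\begin{document}

\title{\sl Note on Coherent States and the Length of Adiabatic Loops}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle\thispagestyle{empty}

\begin{abstract}
We study the adiabatic connection found by Fujii (quant--ph 9910069) on the
$m$-fold degenerate vacuum of a displaced and squeezed oscillator.
Every element of $U(m)$ is exactly the holonomy of a loop of displacements
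whose length in the Grassmann manifold is at most $Cm^2$.
Most elements need length $cm^2/\log^2m$, even if squeezing and a fixed error
are allowed. For the transfer of one state the optimal length is of order $m$.
\end{abstract}

\newpage

This note continues the paper of Fujii \cite{F}. Its purpose is to find how long
a loop must be in order to produce a prescribed gate in his model.

In the holonomic quantum computation of Zanardi and Rasetti \cite{ZR}, a gate is
the non-abelian Berry phase \cite{WZ} of a loop of degenerate Hamiltonians.
Their optical example has a two-fold degenerate vacuum, see also \cite{PC}.
Fujii extended it to an $m$-fold one and calculated the connection and the
curvature. He concluded that the holonomy group is $U(2)$ for $m=2$, but is
smaller than $U(m)$ for $m\ge3$.

The second conclusion rests on the values of the curvature alone.
Lucarelli \cite{L} pointed out, for the two-qubit version of the model, that the
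covariant derivatives of the curvature also contribute. See \cite{PBS} for later
work on that version. Lie algebraic tests of this kind are well developed for
ladder systems \cite{SFS}, including blockaded oscillators \cite{Y}.
They decide whether a gate can be reached, but not at what cost.

The search for the shortest loop with a given holonomy goes back to
Montgomery \cite{M}. Explicit solutions are given in \cite{TNH} when all paths in
the Grassmann manifold are allowed. In Fujii's model, however, four real
parameters have to steer a group of dimension $m^2$.
For ordinary $m$-level control, a polynomial bound on the time is known when
all diagonal entries of the Hamiltonian can be driven \cite{LABR}.
Quadratic growth has been observed numerically for a spin chain driven at one end
\cite{BM} and for the circuit depth of an oscillator coupled to a qubit \cite{H}.
For Fujii's model we know of no earlier polynomial upper bound.

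We show that the holonomy group is $U(m)$ for every $m$, and that the length
needed to reach all of it lies between $cm^2/\log^2m$ and $Cm^2$ (Theorem 10).
The upper bound is for exact gates and uses no squeezing.
Its source is one term of Fujii's curvature, which has rank one.

Several tools are borrowed. The idea of absorbing a wave into a memory at the end
of a chain appears in \cite{BGB}, where gates at that end are assumed to be
available. The passage from commutators and resolvent bounds to estimates in time
is Kato's \cite{K}. We also use Grover's rotation by two reflections \cite{G} and
a Householder factorization, as in \cite{IKV}.
The lower bound is a counting argument in the spirit of \cite{LM}.

\vspace{5mm}

We first fix the notation. Let $a$ and $a^\dagger$ be the annihilation and creation
operators, $N=a^\dagger a$, and let $\ket{n}$ be the Fock basis.
For $m\ge2$ the model is the family $UH_0U^\dagger$ with
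\[
 H_0=\hbar\omega N(N-1)\cdots(N-m+1),\qquad
 U=e^{\lambda a^\dagger-\bar\lambda a}\,e^{(\mu a^{\dagger2}-\bar\mu a^2)/2},
 \qquad(\lambda,\mu)\in\C^2 .
\]
Let $P_0$ be the projection onto the kernel $\cC$ of $H_0$, which is spanned by
$\ket{0},\dots,\ket{m-1}$, and put $P=UP_0U^\dagger$.
The adiabatic connection is $\cA=P_0U^\dagger dU\,P_0$, regarded as acting on $\cC$.

A {\it path} is a Lipschitz curve $\gamma:[0,1]\to\C^2$ starting at the origin.
Its parallel transport $\Gamma(\gamma)\in U(m)$ is the final value of the solution
of $\dot\Gamma=-\cA(\dot\gamma)\Gamma$, $\Gamma(0)=1$.
For a loop this is the holonomy. The {\it length} of $\gamma$ is
\begin{equation}\label{eq:len}
 \ell(\gamma)=\int_0^1\|\dot P\|\,dt
 =\int_0^1\|(1-P_0)U^\dagger\dot UP_0\|\,dt ,
\end{equation}
where $\|\cdot\|$ is the operator norm. Since $\dot P$ has rank at most $4$, the
Hilbert--Schmidt norm would change $\ell$ by a factor of at most $2$.

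We need the following from Lemma 1 of \cite{F}. Along any path
\begin{equation}\label{eq:theta}
 U^\dagger\dot U=c_1a^\dagger+c_2a^{\dagger2}-\bar c_1a-\bar c_2a^2+ic_3N+ic_0
\end{equation}
with scalar functions $c_j(t)$, of which $c_0$ and $c_3$ are real.
On the plane $\mu=0$,
\[
 U^\dagger dU=a^\dagger d\lambda-a\,d\bar\lambda
 +\tfrac12(\bar\lambda\,d\lambda-\lambda\,d\bar\lambda).
\]

It is convenient to count the levels from the top. For $0\le k\le m-1$ we set
\[
 e_k=\ket{m-1-k},\quad s_k=\sqrt{\frac{m-1-k}{m}},\quad
 b=\frac{P_0aP_0}{\sqrt m},\quad K=e_0e_0^\dagger,\quad\Pi=1-K .
\]
Then $be_k=s_ke_{k+1}$, $\|b\|\le1$, $s_0^2\ge1/2$ and
\begin{equation}\label{eq:comm}
 [b,b^\dagger]=\frac1m-K .
\end{equation}
This identity is equivalent to the term $-mK\,d\lambda\wedge d\bar\lambda$ of the
curvature in Proposition 3 of \cite{F}.

All paths that we construct lie in the plane $\mu=0$, where we use the coordinate
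$z=-\sqrt m\,\lambda$. There $\ell$ is the Euclidean length in $z$, and
\begin{equation}\label{eq:conn}
 -\cA=b^\dagger dz-b\,d\bar z-\frac{\bar z\,dz-z\,d\bar z}{2m}.
\end{equation}
Put $D(u)=\exp(ub^\dagger-\bar ub)$ and $X=b+b^\dagger$, so that
$D(i\tau)=e^{i\tau X}$ for real $\tau$.
A polygonal path with successive sides $u_1,\dots,u_k$ has transport
$D(u_k)\cdots D(u_1)$, up to a scalar. If it is closed and has signed area $\alpha$,
the scalar is $e^{-2i\alpha/m}$. So a loop keeps its holonomy when it is
translated, and it may be inserted at any point of a path.
Products and inverses of holonomies are obtained by joining and reversing loops.

Next we introduce norms that express concentration near $e_0$. Let
\[
 \Lambda e_k=20^ke_k,\qquad|x|_\pm=\|\Lambda^{\pm1}x\|,\qquad
 \ip{x}{y}=x^\dagger y .
\]
Then $|x|_-\le\|x\|\le|x|_+$ and $|\ip{x}{y}|\le|x|_+|y|_-$.
The letters $C$ and $c$ denote positive constants that may change from line to
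line. They never depend on $m$. They do not depend on the small parameters $\tau$
and $\sigma$ below either, until these are fixed in Proposition 5.
We write $x=O_+(\epsilon)$ if $|x|_+\le C\epsilon$, and
$Z=\Oloc(\epsilon)$ if $\|\Lambda Z\Lambda\|\le C\epsilon$.
In the latter case $|Zx|_+\le C\epsilon|x|_-$.

The matrices $b$, $b^\dagger$, $\Pi$ and all matrices that are $\Oloc(1)$ are bounded
in both norms $|\cdot|_\pm$, uniformly in $m$. If $Z$ is bounded in this sense, then
$e^{tZ}=1+O(|t|)$ in both norms for bounded $t$, and multiplication by $Z$ on
either side preserves the class $\Oloc(\epsilon)$.
We use these rules without further mention.

With this preparation we turn to the loops.
Small squares give a phase gate on the top level.

\stmt{Lemma 1}
{\it For $0\le\theta\le2\pi$ and each integer $\nu\ge1$ there is a polygonal loop of
length at most $8\nu$ whose holonomy $G(\theta,\nu)$ is continuous in $\theta$ and
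satisfies}
\[
 G(\theta,\nu)=e^{i\theta K}+\Oloc(1/\nu).
\]

\pf
Put $A=b^\dagger-b$ and $B=iX$. For $0\le t\le2$, the square with sides
$it,t,-it,-t$ has holonomy $Q=e^{2it^2/m}e^{-tA}e^{-tB}e^{tA}e^{tB}$.
By (\ref{eq:comm}), $[B,A]=2i(1/m-K)$, so that
\[
 e^{-tA}Be^{tA}=B+\frac{2it}m-2iI,\qquad
 I=\int_0^te^{-xA}Ke^{xA}dx=tK+\Oloc(t^2).
\]
The scalars cancel, and Duhamel's formula gives
\[
 Q=e^{-tB+2itI}e^{tB}
 =1+\int_0^1e^{s(-tB+2itI)}\,2itI\,e^{stB}ds
 =e^{2it^2K}+\Oloc(t^3).
\]
Take $t=\sqrt{\theta/2}/\nu$ and run through the square $\nu^2$ times.
The length is $4t\nu^2\le8\nu$. For $j\le\nu^2$ we have
$\|\Lambda Q^j\Lambda^{-1}\|\le(1+Ct^2)^{\nu^2}\le C$.
A telescoping sum therefore gives
$Q^{\nu^2}-e^{i\theta K}=\Oloc(\nu^2t^3)=\Oloc(1/\nu)$.
\epf

We shall use the top level as a memory and the other levels as a chain.
Let $\cC_1=\Pi\cC$, and define on $\cC_1$
\[
 b_1=\Pi b\Pi,\qquad X_1=b_1+b_1^\dagger,\qquad Y_1=i(b_1^\dagger-b_1).
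\]
The matrices $X_1$ and $Y_1$ are hermitian with norm at most $2$.
As in (\ref{eq:comm}),
\begin{equation}\label{eq:comm1}
 [X_1,Y_1]=2i\Big(\frac1m-s_0^2\,e_1e_1^\dagger\Big).
\end{equation}

\stmt{Lemma 2}
{\it If $|\im\zeta|=1/m$, then
$\|\Lambda^{-1}(X_1-\zeta)^{-1}\Lambda^{-1}\|\le C$.}

\pf
This is clear for $|\zeta|>4$, so let $|\zeta|\le4$.
Put $R=(X_1-\zeta)^{-1}$, $y=Re_1$ and $g=\ip{e_1}{y}$.
Then $\|y\|^2/m=|\im g|\le|g|$.
Take the expectation of (\ref{eq:comm1}) in $y$ and use $X_1y=e_1+\zeta y$.
This gives
\[
 \frac{\|y\|^2}m-s_0^2|g|^2=\im\ip{e_1}{Y_1y}-(\im\zeta)\ip{y}{Y_1y}.
\]
Since $Y_1e_1=-iX_1e_1$, we have $|\ip{e_1}{Y_1y}|=|1+\zeta g|$.
Hence $|g|^2/2\le1+7|g|$, and $|g|\le15$.

For $0\le k\le m-2$ we have $e_{k+1}=p_k(X_1)e_1$, where
$p_k=q_k/(s_1\cdots s_k)$ and
\[
 q_0=1,\qquad q_1=x,\qquad q_{k+1}=xq_k-s_k^2q_{k-1}.
\]
On the complex disc $|x|\le5$, induction gives $|q_k|\le6^k$.
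If $k\ge1$, then $m\ge3$ and
\[
 (s_1\cdots s_k)^2=\frac{(m-2)\cdots(m-1-k)}{m^k}
 \ge\Big(\frac{m-2}{em}\Big)^k\ge9^{-k}.
\]
Thus $p=p_jp_k$ satisfies $|p|\le18^{j+k}$ for $|x|\le5$.
By Cauchy's estimate, $|p'|\le18^{j+k}$ for $|x|\le4$. Now
\[
 \ip{e_{j+1}}{Re_{k+1}}=p(\zeta)g
 +\Big\langle e_1,\frac{p(X_1)-p(\zeta)}{X_1-\zeta}\,e_1\Big\rangle
\]
has modulus at most $16\cdot18^{j+k}$.
These bounds are summable against $20^{-j-k}$.
\epf

For $0<\tau\le1$ we put $S=e^{i\tau X_1}$ and $T=\lceil3m/\tau\rceil$, so that
$3m\le T\tau\le4m$. For sequences in $\cC_1$ we write
\[
 {\cal X}(\xi)=\max_{n\le T}\|\xi_n\|+\Big(\tau\sum_{n<T}|\xi_n|_-^2\Big)^{1/2},
 \qquad
 {\cal Y}(f)=\Big(\frac1\tau\sum_{n<T}|f_n|_+^2\Big)^{1/2},
\]
where $n$ starts at $0$.

\stmt{Lemma 3}
{\it If $\xi_{n+1}=S\xi_n+f_n$ for $0\le n<T$, then
\begin{equation}\label{eq:smooth}
 {\cal X}(\xi)\le C\big(\|\xi_0\|+{\cal Y}(f)\big).
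\end{equation}
Moreover, if $\tau$ is below an absolute constant, then}
\begin{equation}\label{eq:gram}
 \cG\equiv\tau\sum_{n<T}S^{-n}e_1e_1^\dagger S^n\ \ge\ \frac14
 \qquad\mbox{on }\cC_1 .
\end{equation}

\pf
Let $|w|=e^{\tau/m}$. Write $w=e^{i\tau\zeta}$ with $\im\zeta=-1/m$ and
$|{\rm Re}\,\zeta|\le\pi/\tau$. The function $(1-e^{iy})^{-1}-i/y$ is bounded for
$|{\rm Re}\,y|\le\pi+2$, $|\im y|\le1$.
We apply this to $y=\tau(X_1-\zeta)$ and obtain from Lemma 2
\[
 \|\Lambda^{-1}(w-S)^{-1}\Lambda^{-1}\|\le C/\tau .
\]
Suppose first that $\xi_0=0$, and continue the recursion with $f_n=0$ for $n\ge T$.
Then $\sum w^{-n}\xi_n=(w-S)^{-1}\sum w^{-n}f_n$.
Parseval's identity on the circle $|w|=e^{\tau/m}$, together with $|w|^T\le e^4$,
gives $\tau\sum_{n\le T}|\xi_n|_-^2\le C{\cal Y}(f)^2$.
We also have
\[
 \|\xi_{n+1}\|^2-\|\xi_n\|^2\le2|\xi_{n+1}|_-|f_n|_+ .
\]
Summing this gives $\|\xi_n\|\le C{\cal Y}(f)$ for $n\le T$.
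So (\ref{eq:smooth}) holds when $\xi_0=0$.
In particular $\|\sum_{n<T}S^{T-1-n}f_n\|\le C{\cal Y}(f)$.
The dual of this inequality, applied to the vector $S^{T-1}\eta$, is
\begin{equation}\label{eq:hom}
 \tau\sum_{n<T}|S^n\eta|_-^2\le C\|\eta\|^2 .
\end{equation}
Now (\ref{eq:smooth}) follows by linearity.

For (\ref{eq:gram}) put $\eta(t)=e^{itX_1}\eta$. By (\ref{eq:comm1}),
\[
 \frac d{dt}\ip{\eta(t)}{Y_1\eta(t)}
 =\frac{2\|\eta\|^2}m-2s_0^2|\ip{e_1}{\eta(t)}|^2 .
\]
The expectation of $Y_1$ changes by at most $4\|\eta\|^2$, and $T\tau\ge3m$. Hence
\[
 \int_0^{T\tau}|\ip{e_1}{\eta(t)}|^2dt\ge\|\eta\|^2 .
\]
For $n\tau\le t\le(n+1)\tau$ we have
$|\ip{e_1}{\eta(t)-S^n\eta}|\le C\tau|S^n\eta|_-$.
With (\ref{eq:hom}) this yields
$\|\eta\|^2\le2\ip{\eta}{\cG\eta}+C\tau^2\|\eta\|^2$, which proves the claim.
\epf

We now describe one step of a path. Let $J=1-2K$ and
$G=G(\pi,\lceil\tau^{-2}\rceil)$, so that $G=J+\Oloc(\tau^2)$.
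For $|u|\le1$ we move by $u$, run through the loop of $G$, move by $-u$, and then
move by $i\tau$. Up to a scalar the transport is
\[
 M(u)=e^{i\tau X}D(-u)\,G\,D(u),\qquad M\equiv M(0).
\]
The error in $G$ does not decrease with $m$, so over $T$ steps it cannot be
neglected. We deal with this by replacing $e_0$ by an exact eigenvector of $M$.

\stmt{Lemma 4}
{\it If $\tau$ is below an absolute constant, $M$ has a unit eigenvector
$\phi=e_0+O_+(\tau)$. Moreover,}
\begin{align}
 &\Pi M\Pi=S+\Oloc(\tau^2),\qquad\Pi Me_0=O_+(\tau),\label{eq:block}\\
 &M(u)-M=-2s_0\big(u\,e_0e_1^\dagger+\bar u\,e_1e_0^\dagger\big)
 +\Oloc\big(|u|(\tau+|u|)\big).\label{eq:kick}
\end{align}

\pf
We have $\|\Lambda M\Lambda^{-1}-J\|\le C\tau$, and $\|(w-J)^{-1}\|\le1$ on the
circle $|w+1|=1$. By the Neumann series, the Riesz projection $R$ of $M$ for this
circle satisfies $\|\Lambda R\Lambda^{-1}-K\|\le C\tau$.
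So $R$ has rank one, and we take $\phi=Re_0/\|Re_0\|$.

Extend $X_1$ by zero on $e_0$. Then
$X=X_1+s_0(e_0e_1^\dagger+e_1e_0^\dagger)$, and Duhamel's formula gives
\[
 e^{i\tau X}=K+\Pi S\Pi+i\tau s_0(e_0e_1^\dagger+e_1e_0^\dagger)+\Oloc(\tau^2).
\]
Multiplying on the right by $G=J+\Oloc(\tau^2)$ gives (\ref{eq:block}).
Finally put $Z=ub^\dagger-\bar ub$. Since $G-1=-2K+\Oloc(\tau^2)$,
\[
 D(-u)GD(u)-G=-2[K,Z]+\Oloc(\tau^2|u|+|u|^2).
\]
Here $[K,Z]=s_0(u\,e_0e_1^\dagger+\bar u\,e_1e_0^\dagger)$.
Multiplying on the left by $e^{i\tau X}$ gives (\ref{eq:kick}).
\epf

The next statement says that a loop of length $O(m)$ carries any vector near $e_0$
exactly to the line $\C e_0$. The size of the neighbourhood does not depend on $m$.
We state it as a fixed point problem because we shall later solve $m$ such
problems at once.

\stmt{Proposition 5}
{\it There is an absolute constant $0<\sigma\le1$ with the following property. Put
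\[
 \delta=\sigma/4,\qquad
 \cS=\{\psi\in\cC:\|\psi\|=1,\ \|\Pi\psi\|\le\delta\},\qquad
 \cB=\{\eta\in\cC_1:\|\eta\|\le\sigma\}.
\]
There are continuous maps $W:\cS\times\cB\to U(m)$ and
$\Phi:\cS\times\cB\to\cB$ such that $W(\psi,\eta)$ is the holonomy of a polygonal
loop of length at most $Cm$, and
\[
 \Phi(\psi,\eta)=\eta\quad\Longrightarrow\quad W(\psi,\eta)\psi\in\C e_0 .
\]
For each $\psi\in\cS$ such an $\eta$ exists.}

\pf
We shall choose $\sigma$ first and then $\tau\le\sigma$.
Given $(\psi,\eta)\in\cS\times\cB$, define for $0\le n<T$
\[
 h_n=-\tau\ip{e_1}{S^n\cG^{-1}S\eta}.
\]
By (\ref{eq:gram}),
\begin{equation}\label{eq:h}
 |h_n|\le4\tau,\qquad
 \frac1\tau\sum_{n<T}|h_n|^2\le4\sigma^2,\qquad
 \sum_{n<T}h_nS^{T-1-n}e_1=-S^T\eta .
\end{equation}
We define the steps recursively by
\[
 \psi_0=\psi,\qquad u_n=-\frac{\bar h_n\ip{e_0}{\psi_n}}{2s_0},\qquad
 \psi_{n+1}=M(u_n)\psi_n .
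\]
Then $|u_n|\le|h_n|$, and all these quantities are continuous in $(\psi,\eta)$.

Put $\chi_n=(1-\phi\phi^\dagger)\psi_n$ and $\xi_n=\Pi\chi_n$. We have
\[
 |\ip{e_0}{\chi_n}|=|\ip{e_0-\phi}{\chi_n}|\le C\tau|\chi_n|_-
 \le C\tau\big(|\ip{e_0}{\chi_n}|+|\xi_n|_-\big),
\]
so for small $\tau$
\begin{equation}\label{eq:top}
 |\ip{e_0}{\chi_n}|\le C\tau|\xi_n|_- .
\end{equation}
The unitary matrix $M$ commutes with $\phi\phi^\dagger$. Therefore
\[
 \xi_{n+1}=\Pi M\chi_n+\big(\Pi-(\Pi\phi)\phi^\dagger\big)\big(M(u_n)-M\big)\psi_n .
\]
By (\ref{eq:block}) and (\ref{eq:top}), the first term is
$S\xi_n+O_+(\tau^2|\xi_n|_-)$.
By (\ref{eq:kick}) and $\Pi\phi=O_+(\tau)$, the second term is
\[
 -2s_0\bar u_n\ip{e_0}{\psi_n}e_1+O_+(\tau|h_n|)
 =h_n\big(1-\|\Pi\psi_n\|^2\big)e_1+O_+(\tau|h_n|).
\]
Since $\|\Pi\psi_n\|^2\le\|\Pi\psi_n\|\le\|\xi_n\|+C\tau$, we arrive at
\[
 \xi_{n+1}=S\xi_n+h_ne_1+r_n,\qquad
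 |r_n|_+\le C\big(\tau^2|\xi_n|_-+|h_n|(\tau+\|\xi_n\|)\big).
\]

We require $\tau$ to be so small compared with $\sigma$ that
$\|\xi_0\|\le\delta+C\tau\le\sigma/2$.
The bound on $r_n$, together with (\ref{eq:h}) and (\ref{eq:smooth}), gives
\[
 {\cal Y}(r)\le C\big(\sigma{\cal X}(\xi)+\sigma^2\big),\qquad
 {\cal X}(\xi)\le C\big(\sigma+{\cal Y}(r)\big).
\]
For small $\sigma$ it follows that ${\cal X}(\xi)\le C\sigma$ and
${\cal Y}(r)\le C\sigma^2$.
Using (\ref{eq:h}) and (\ref{eq:smooth}) again, we find
\[
 \|\xi_T-S^T(\xi_0-\eta)\|\le C\sigma^2 .
\]
Now fix $\sigma$ so that the right side is at most $\sigma/2$, and then fix $\tau$.
Both are absolute constants. The map
\[
 \Phi(\psi,\eta)=\eta+S^{-T}\xi_T
\]
is continuous and takes values in $\cB$. By Brouwer's theorem,
$\Phi(\psi,\cdot)$ has a fixed point. At any fixed point $\xi_T=0$, so $\chi_T=0$ by
(\ref{eq:top}), and $\psi_T\in\C\phi$.

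The $T$ steps form a path $\gamma(\psi,\eta)$ of length at most $Cm$.
It always ends at $z=iT\tau$. Choose a fixed point $\eta_*$ for $\psi=e_0$, and put
$\gamma_*=\gamma(e_0,\eta_*)$. Then $\Gamma(\gamma_*)$ maps $\C e_0$ to $\C\phi$.
The path $\gamma(\psi,\eta)$ followed by the reverse of $\gamma_*$ is the required
loop.
\epf

From this we obtain the correct order for the transfer of a state.

\stmt{Proposition 6}
{\it For any unit vectors $\psi,\psi'\in\cC$ there is a polygonal loop in the plane
$\mu=0$, of length at most $Cm$, whose holonomy maps $\C\psi$ to $\C\psi'$.
Every path in $\C^2$ whose transport maps $\C\ket{0}$ to $\C\ket{m-1}$ has length at
least $(m-1)/5$.}

\pf
It is enough to take $\psi'=e_0$. Up to a phase,
$\psi=\cos\vartheta\,e_0+\sin\vartheta\,w$ with a unit vector $w\in\cC_1$ and
$0\le\vartheta\le\pi/2$. Let $p=\lceil\pi/4\delta\rceil$ and
\[
 y=\cos(\vartheta/2p)\,e_0+\sin(\vartheta/2p)\,w\in\cS .
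\]
Proposition 5 gives a holonomy $W$ with $Wy\in\C e_0$, so that
$W^{-1}JW=1-2yy^\dagger$. The product of the two reflections $J$ and $W^{-1}JW$
rotates the real plane of $e_0$ and $w$ by $\vartheta/p$, and
$(JW^{-1}JW)^p\psi=e_0$. Replace each $J$ by $G(\pi,\nu)$, with a constant $\nu$ so
large that the total error is at most $\delta$.
We get a loop of length at most $Cm$ that takes $\psi$ into $\cS$.
One more use of Proposition 5 proves the first claim.

For the second claim consider an arbitrary path. In (\ref{eq:theta}) we remove the
diagonal terms by writing $\Gamma(t)=e^{-i(\vartheta_0+\vartheta_1N)}\tilde\Gamma(t)$,
where $\vartheta_0(t)=\int_0^tc_0$ and $\vartheta_1(t)=\int_0^tc_3$. Then
\begin{equation}\label{eq:gauge}
 \frac{d\tilde\Gamma}{dt}=Z\tilde\Gamma,\qquad
 Z=z_1b^\dagger+z_2b^{\dagger2}-\bar z_1b-\bar z_2b^2,
\end{equation}
with $|z_1|=\sqrt m\,|c_1|$ and $|z_2|=m|c_2|$. Since
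\[
 (1-P_0)U^\dagger\dot U\ket{m-1}=c_1\sqrt m\,\ket{m}+c_2\sqrt{m(m+1)}\,\ket{m+1},
\]
we have $|z_1|^2+|z_2|^2\le\|\dot P\|^2$. Hence
\begin{equation}\label{eq:speed}
 \|Z\|\le3\|\dot P\|,\qquad\|[N,Z]\|\le2|z_1|+4|z_2|\le5\|\dot P\| .
\end{equation}
So the expectation of $N$ changes by at most $5\ell(\gamma)$ along the path.
\epf

A unitary matrix is a product of $m$ phase gates of rank one, and each of them is
conjugate to some $e^{i\theta K}$. Lemma 1 gives these gates only approximately.
To remove the error we need a factorization that depends continuously on the
matrix. For hermitian $H$ put
\[
 \Cay(H)=1-2(1+iH)^{-1}.
\]
This is a homeomorphism onto the unitary matrices that do not have the eigenvalue
$1$. Its inverse is $W\mapsto-i(1+W)(1-W)^{-1}$.

\stmt{Lemma 7}
{\it There are unit vectors $w_j(H)$ and angles $\theta_j(H)\in(0,2\pi)$, continuous
in $H$, such that
\[
 \Cay(H)=R_0R_1\cdots R_{m-1},\qquad R_j=1+(e^{i\theta_j}-1)w_jw_j^\dagger ,
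\]
and the component of $w_j$ orthogonal to $e_j$ has norm at most $\|H\|$.}

\pf
Let $H^{(j)}$ be the compression of $H$ to the span of $e_j,\dots,e_{m-1}$. Put
\[
 y_j=(1+iH^{(j)})^{-1}e_j,\qquad w_j=\frac{y_j}{\|y_j\|},\qquad
 R_j=1-\frac{2y_jy_j^\dagger}{\ip{y_j}{e_j}} .
\]
We have $\ip{y_j}{e_j}=\|y_j\|^2(1+i\kappa_j)$ with $\kappa_j=\ip{w_j}{Hw_j}$.
So $R_j$ has the stated form, with $\theta_j=\pi-2\arctan\kappa_j$.
The component of $w_j$ orthogonal to $e_j$ has norm equal to the distance from
$e_j$ to $\C y_j$. This is at most $\|e_j-y_j\|\le\|H\|$.

Let $W=\Cay(H)$ and $B=1-W$. Then $2y_0=Be_0$ and $2y_0^\dagger W=-e_0^\dagger B$,
whence
\[
 1-R_0^\dagger W=B-\frac{Be_0e_0^\dagger B}{\ip{e_0}{Be_0}} .
\]
This matrix vanishes on $e_0$, and on $\cC_1$ it is the Schur complement of the entry
$\ip{e_0}{Be_0}$ in $B$. The inverse of that Schur complement is the compression of
$B^{-1}=(1+iH)/2$ to $\cC_1$. Thus $R_0^\dagger W=1\oplus\Cay(H^{(1)})$, and we
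conclude by induction.
\epf

\stmt{Proposition 8}
{\it Every element of $U(m)$ is the holonomy of a polygonal loop in the plane
$\mu=0$ of length at most $Cm^2$.}

\pf
First let $W_*$ be unitary with $\|W_*+1\|\le\delta/2$.
By Proposition 6 there are holonomies $\Omega_j$, of loops of length at most $Cm$,
with $\Omega_je_j\in\C e_0$. Consider the compact convex set
\[
 {\cal D}=\{H=H^\dagger:\|H\|\le\delta\}\times\cB^m ,
\]
whose points we write as $(H,\eta_0,\dots,\eta_{m-1})$.
By Lemma 7, $v_j=\Omega_jw_j(H)$ lies in $\cS$. So we may define on ${\cal D}$
\[
 W_j=W(v_j,\eta_j)\,\Omega_j,\qquad
 \Psi=\prod_{j=0}^{m-1}W_j^{-1}G(\theta_j,\nu)W_j,\qquad
 \Psi_0=\prod_{j=0}^{m-1}W_j^{-1}e^{i\theta_jK}W_j ,
\]
where $\theta_j=\theta_j(H)$ and $j$ increases from left to right.
By Lemma 1, $\|\Psi-\Psi_0\|\le Cm/\nu$.
We take $\nu$ to be a constant multiple of $m$ for which this is at most $\delta/2$.
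Then $\Psi$ is the holonomy of a loop of length at most $m(Cm+8\nu)\le Cm^2$.

The unitary matrix $W_*\Psi^{-1}\Psi_0$ is within $\delta$ of $-1$. So it equals
$\Cay(H')$ with $\|H'\|\le\delta/(2-\delta)\le\delta$. Hence
\[
 (H,\eta_0,\dots,\eta_{m-1})\longmapsto
 \big(H',\Phi(v_0,\eta_0),\dots,\Phi(v_{m-1},\eta_{m-1})\big)
\]
is a continuous map of ${\cal D}$ into itself, and it has a fixed point.
At this point $W_jw_j\in\C e_0$ for all $j$, by Proposition 5.
Therefore $W_j^{-1}e^{i\theta_jK}W_j=R_j$, and
\[
 \Psi_0=\Cay(H)=\Cay(H')=W_*\Psi^{-1}\Psi_0 .
\]
This says that $\Psi=W_*$.

Finally let $p=\lceil\pi/\delta\rceil$. Any unitary matrix has a unitary $2p$-th root
$V$ with $\|V-1\|\le\pi/2p\le\delta/2$.
We realize $W_*=-V$ as above and run through its loop $2p$ times.
\epf

Now we come to the lower bound. Here squeezing is allowed, and the paths need not
be closed.

\stmt{Proposition 9}
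{\it Let $0<L\le m^2$. Consider the gates $W\in U(m)$ such that
$\|W-e^{i\alpha}\Gamma(\gamma)\|\le1/2$ for some real $\alpha$ and some path $\gamma$
with $\ell(\gamma)\le L$. They lie in a set of normalized Haar measure at most}
\[
 (3/4)^{m(m-1)/2}\exp\big(C(L+\log m)\log^2m\big).
\]

\pf
We first show that, for $d\ge1$, the words of length at most $d$ in $b$ and
$b^\dagger$ span a space of dimension at most $6d^2$.
On $\ket{n}$ with $n\le m-1-d$, such a word acts like the same word in $a/\sqrt m$
and $a^\dagger/\sqrt m$. By normal ordering, it therefore agrees on these vectors with
a linear combination of the matrices $b^{\dagger i}b^j$, $i+j\le d$.
The difference is supported in the last $d$ columns of the Fock basis and within
distance $d$ of the diagonal. So the dimension is at most
\[
 \tfrac12(d+1)(d+2)+d(2d+1)\le6d^2 .
\]

We use (\ref{eq:gauge}). By (\ref{eq:speed}), the path can be cut into
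$p=\lceil3L/\log m\rceil\le5m^2$ pieces, each with $\int\|Z\|dt\le\log m$.
Put $k=\lceil10\log m\rceil$ and $\epsilon=m^{-10}$.
The propagator of (\ref{eq:gauge}) over one piece is unitary, so it differs from its
Dyson polynomial of order $k$ by at most
\[
 \frac{(\log m)^{k+1}}{(k+1)!}\le\Big(\frac e{10}\Big)^{k+1}\le\epsilon .
\]
That polynomial has norm at most $2$. It lies in the span of the words of length at
most $2k$, which has real dimension at most $48k^2$.
By the usual volume bound, the ball of radius $2$ in this space is covered by
$(5/\epsilon)^{48k^2}\le\exp(C\log^3m)$ balls of radius $\epsilon$.
Hence there is a set of at most $\exp(C\log^3m)$ unitary matrices that approximates
every such propagator within $4\epsilon$.
The diagonal factors $e^{i\alpha}e^{-i(\vartheta_0+\vartheta_1N)}$ are approximated
within $\epsilon$ by a set of at most $m^C$ unitary matrices.

Taking products, we approximate every $e^{i\alpha}\Gamma(\gamma)$ within
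$(4p+1)\epsilon<1/2$ by one of at most $\exp(C(L+\log m)\log^2m)$ unitary matrices.
The gates in question lie in the balls of radius $1$ around these matrices.

It remains to bound the measure of one ball. If $\|W-1\|\le1$, then
$|\ip{e_j}{We_j}|\ge1/2$ for all $j$. Let $W$ be Haar distributed.
Given its first $j$ columns, $We_j$ is uniform on the unit sphere of a complex space
of dimension $m-j$. The conditional probability that
$|\ip{e_j}{We_j}|^2\ge1/4$ is thus at most $(3/4)^{m-j-1}$.
The product of these bounds is $(3/4)^{m(m-1)/2}$.
\epf

We can now state the main result. Let $L(m)$ be the infimum of the numbers $L$ such
that every element of $U(m)$ is the holonomy of a loop in $\C^2$ of length at most
$L$.

\stmt{Theorem 10}
{\it There are absolute constants $c,C>0$ such that for all $m\ge2$
\[
 c\,\frac{m^2}{\log^2m}\ \le\ L(m)\ \le\ C\,m^2 .
\]
The upper bound is attained by loops of displacements alone.
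For large $m$, all gates outside a set of Haar measure $e^{-m^2/10}$ need length at
least $cm^2/\log^2m$, even up to a phase and an error $1/2$.}

\pf
The upper bound is Proposition 8. Since $\frac12\log\frac43>\frac1{10}$,
Proposition 9 with $L=cm^2/\log^2m$ and small $c$ gives the last statement.
This proves the lower bound for large $m$. For the finitely many other $m$ we use
$L(m)\ge(m-1)/5$ from Proposition 6 and decrease $c$.
\epf

\stmt{Corollary 11}
{\it For every $m\ge2$ the holonomy group of $\cA$ is $U(m)$.
The same is true of the restriction of $\cA$ to the plane $\mu=0$.}

\medskip
Thus the part of Corollary 4 in \cite{F} that concerns $m\ge3$ is not correct.
There is no conflict with the curvature formula given there.
The holonomy algebra contains not only $iK$ but also its parallel transports, such
as the matrices $ie^{-xA}Ke^{xA}$ met in Lemma 1.
This is the mechanism described in \cite{L}.
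In particular, the higher powers $a^{\dagger j}$ proposed at the end of \cite{F} are
not needed for irreducibility.

The same estimates apply to a driven oscillator that is confined to $\cC$ by Zeno
dynamics \cite{R}, \cite{Br}. Its equation is
\begin{equation}\label{eq:zeno}
 i\dot\psi=P_0\big(f(t)a^\dagger+\bar f(t)a\big)P_0\,\psi,\qquad|f(t)|\le1 .
\end{equation}
Up to a scalar, this is the parallel transport (\ref{eq:conn}) with
$\dot z=-i\sqrt m\,f$. The speed along the path is $\sqrt m\,|f|$, and our lower
bounds did not require closed paths. So Propositions 6, 8 and 9 give

\stmt{Corollary 12}
{\it For the system (\ref{eq:zeno}), the least time within which every gate can be
produced up to a phase lies between $cm^{3/2}/\log^2m$ and $Cm^{3/2}$.
The least time within which every state can be carried to every other lies between
$c\sqrt m$ and $C\sqrt m$.}

\vspace{5mm}

We end with two problems that remain. The first is the factor $\log^2m$ in
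Theorem 10. It arises because a piece of path of length $\log m$ is described, to
the accuracy that we need, by $O(\log^2m)$ numbers with $O(\log m)$ digits each.
We do not know whether a better loop can use this freedom, or whether $L(m)$ is
really of order $m^2$.
The second is to make the loops practical. We have not tried to keep the constants
small, and the exact loops come from Brouwer's theorem.
An efficient algorithm that finds them would be of interest.

\end{document}
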